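\documentclass{amsart}

\usepackage{amssymb, mathtools}
\usepackage[paper=a4paper, margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZK}{\mathcal{Z}_K}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Vol}{\mathrm{Vol}}
\DeclareMathOperator{\s}{sign}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Volume polynomials and the diagonal]{Volume polynomials and the diagonal of a generalized quasitoric manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57S12, 52B70, 55N45}
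\keywords{Quasitoric manifold, starshaped sphere, virtual polytope, volume polynomial, decomposition of the diagonal}

\begin{abstract}
We give a short proof of the topological BKK Theorem and of the Pukhlikov--Khovanskii type description of the integral cohomology ring of a generalized quasitoric manifold. One explicit homotopy moves the diagonal into a union of products of characteristic submanifolds, and this shows that their classes generate the cohomology. The volume and the self-intersection number are then expanded into sums over flags, which agree term by term.
\end{abstract}

\maketitle

\section{Introduction}

Pukhlikov and Khovanskii~\cite{KP} observed that the cohomology ring of a smooth projective toric variety can be recovered from a single polynomial, the volume of a virtual polytope. Khovanskii, Limonchenko and Monin~\cite{KLM} carried this description over to \emph{generalized quasitoric manifolds}. Such a manifold $X$, of dimension $2n$, is built from a complete simplicial fan with $m$ rays and a characteristic map. The class includes the quasitoric manifolds of~\cite{DJ} and all smooth complete toric varieties. Let $x_1,\dots,x_m\in H^2(X;\Z)$ be dual to the characteristic submanifolds of codimension~$2$, and let $\Vol(h)$ be the volume of the generalized virtual polytope with support numbers $h\in\R^m$. The main result of~\cite{KLM} consists of the two statements
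\begin{equation}\label{eq:main}
\int_X(h_1x_1+\dots+h_mx_m)^n=n!\,\Vol(h),\qquad
H^*(X)\cong\Diff(\R^m)/\Ann(\Vol).
\end{equation}
The first is the topological BKK Theorem, and the second is the Pukhlikov--Khovanskii type description.

The second statement requires knowing that the $x_i$ generate $H^*(X)$. For quasitoric manifolds this comes from a height function on a polytope~\cite{DJ}, but a general fan has no polytope. Danilov~\cite{Dan} treated complete toric varieties with a spectral sequence and the Cohen--Macaulay property of face rings. Masuda and Panov~\cite{MP} used equivariant cohomology and the same property to prove a theorem on torus manifolds that covers our case; see also~\cite{IFM}. The argument of~\cite{KLM} partitions $X$ into even-dimensional open cells by means of a generic vector. To compute with such a partition one must also know how the cells are attached, which is delicate already for non-projective toric varieties~\cite{Jur}.

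The first statement has several proofs too. Karshon and Tolman~\cite{KT} expressed the Duistermaat--Heckman measure of a presymplectic toric manifold through winding numbers. Hattori and Masuda~\cite{HM} and Ayzenberg and Masuda~\cite{AM} obtained the volume formula for multi-polytopes by localization. In~\cite{KLM} all partial derivatives of order $n$ of the two sides are compared by induction.

This paper gives a direct proof of~\eqref{eq:main} for every generalized quasitoric manifold, over $\Z$ as well as over $\R$. Once $X$ is constructed, the proof uses only the degree of a map, the existence of triangulations and Poincar\'e duality. It needs no ordering of cells, spectral sequence, equivariant cohomology or commutative algebra.

\medskip
\noindent\textbf{Volumes of generalized virtual polytopes.}
In Section~\ref{sec:vol} we cut a generalized virtual polytope into signed simplices, one for each flag of cones. The volume of each simplex is a triangular determinant. This is the classical formula for the volume of a pyramid, applied $n$ times. Closely related uses of signed simplices in intersection theory appear in the work of Thomas~\cite[Section~14]{Th} and of Nathanson and Ross~\cite{NR}.

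\medskip
\noindent\textbf{Cohomology rings of generalized quasitoric manifolds.}
Section~\ref{sec:coh} proceeds as follows.
\begin{itemize}
\item[(i)] We deform the diagonal of $X$ and obtain a formula that expands any cohomology class in the monomials $x_J=\prod_{j\in J}x_j$ (Theorem~\ref{thm:diag}).
\item[(ii)] We record the standard relations among the $x_i$. They turn the self-intersection number into the sum over flags from Section~\ref{sec:vol} (Theorem~\ref{thm:BKK}).
\item[(iii)] We read off the cohomology ring (Theorem~\ref{thm:PKh}).
\end{itemize}
The Stanley--Reisner presentation follows as a supplement, by the usual argument.

Two known ideas lie behind step~(i). Fulton and Sturmfels~\cite{FS} computed the class of the diagonal of a toric variety by translating the fan by a generic vector. Ellingsrud and Str\o mme~\cite{ES} used a decomposition of the diagonal to find generators of Chow and cohomology rings. What we add is the homotopy~\eqref{eq:homotopy}. It replaces the algebraic degeneration of the diagonal, it works for any characteristic map, and no multiplicities have to be computed.

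\section{Generalized virtual polytopes and their volumes}\label{sec:vol}

Let $\Sigma$ be a complete simplicial fan in $\R^n$, not necessarily rational, with ray generators $\rho_1,\dots,\rho_m$. The subsets $I\subset[m]=\{1,\dots,m\}$ that span cones, including $\varnothing$, form a simplicial complex $K$, called a \emph{starshaped sphere}. Let $N=\Z^n$ and let $M$ be the dual lattice. We orient $M_\R$ and measure volumes in it using the dual of the standard basis of $N$.

A \emph{characteristic map} $\Lambda$ is a choice of $\lambda_1,\dots,\lambda_m\in N$ such that $\{\lambda_i\}_{i\in I}$ is a basis of $N$ for each maximal simplex $I=\{i_1,\dots,i_n\}$ of $K$. We view the $\lambda_i$ as linear functions on $M_\R$. The number
\[
\s(I)=\sgn\det(\rho_{i_1},\dots,\rho_{i_n})\cdot\det(\lambda_{i_1},\dots,\lambda_{i_n})=\pm1
\]
does not depend on the ordering of $I$.

\subsection{The dual complex}
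Every $y\in\R^n$ has a unique expansion
\[
y=\sum_{i=1}^m t_i(y)\rho_i\qquad\text{with}\quad t_i(y)\ge0,\quad \{i: t_i(y)>0\}\in K.
\]
The functions $t_i$ are continuous and linear on each cone, so they are positively homogeneous and Lipschitz. Put
\[
P=\{y: t_i(y)\le1\text{ for all }i\},\qquad \Gamma_I=\{y\in P: t_i(y)=1\text{ for all }i\in I\}.
\]
Then $P$ is a starshaped ball with boundary $\bigcup_i\Gamma_{\{i\}}$.

A \emph{flag} is an ordering $(i_1,\dots,i_n)$ of a maximal simplex of $K$. Given a flag, we write $I_k=\{i_1,\dots,i_k\}$ for $0\le k\le n$. Let $\rho_I=\sum_{i\in I}\rho_i$. The simplices with vertices $\rho_{I_0},\dots,\rho_{I_n}$, one for each flag, triangulate $P$ as the cone over the barycentric subdivision of $K$. For $I\in K$, the set $\Gamma_I$ is the union of the faces all of whose vertices $\rho_J$ satisfy $J\supset I$. Thus $\Gamma_I$ is a cone with apex $\rho_I$, and the $\Gamma_I$ with $I\neq\varnothing$ are the faces of the complex $K^\perp=\partial P$ dual to $K$.

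\subsection{The volume as a sum over flags}
For $h\in\R^m$ consider the hyperplanes $H_i=\{p\in M_\R:\lambda_i(p)=h_i\}$. A continuous map $f\colon\partial P\to M_\R$ is \emph{subordinate} if $f(\Gamma_{\{i\}})\subset H_i$ for all $i$.

To construct one, choose for each $I\in K$ a point $p_I\in\bigcap_{i\in I}H_i$, with $p_\varnothing$ arbitrary. This is possible because the $\lambda_i$, $i\in I$, are independent. Let $F\colon P\to M_\R$ be affine on each simplex, with $F(\rho_I)=p_I$. Then $F|_{\partial P}$ is subordinate.

The linear homotopy between two subordinate maps consists of subordinate maps. So the winding number $W_h(a)$ of a subordinate map around a point $a\notin\bigcup H_i$ does not depend on the map. It is constant on each region $U$ of the arrangement and vanishes on the unbounded regions.

\begin{definition}[\cite{KLM}]
The chain $\sum_U W_h(U)\,U$ is the \emph{generalized virtual polytope} with support numbers $h$. Its \emph{volume} is $\Vol(h)=\int_{M_\R}W_h(a)\,da$. The space $\R^m$ of parameters $h$ is denoted by $\Pm_{\Sigma,\Lambda}$.
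\end{definition}

\begin{proposition}\label{prop:flags}
For any choice of the points $p_I$,
\begin{equation}\label{eq:flags}
n!\,\Vol(h)=\sum_{\text{flags}}\s(I_n)\prod_{k=1}^n\bigl(h_{i_k}-\lambda_{i_k}(p_{I_{k-1}})\bigr).
\end{equation}
\end{proposition}

\begin{proof}
For almost every $a$, the number $W_h(a)$ counts the points of $F^{-1}(a)$ with the signs of the Jacobian. Hence $\Vol(h)$ is the sum of the signed volumes of the images of the $n$-simplices of $P$. On the simplex of a given flag, $F$ sends the edge vector $\rho_{I_k}-\rho_{I_{k-1}}=\rho_{i_k}$ to $w_k=p_{I_k}-p_{I_{k-1}}$. Its contribution to $n!\,\Vol(h)$ is therefore
\[
\sgn\det(\rho_{i_1},\dots,\rho_{i_n})\cdot\det(w_1,\dots,w_n)=\s(I_n)\det\bigl(\lambda_{i_j}(w_k)\bigr)_{j,k}.
\]
If $j<k$, then $p_{I_k}$ and $p_{I_{k-1}}$ both lie on $H_{i_j}$, so $\lambda_{i_j}(w_k)=0$. The last matrix is thus triangular, and its diagonal entries are $h_{i_k}-\lambda_{i_k}(p_{I_{k-1}})$.
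\end{proof}

\section{Cohomology of generalized quasitoric manifolds}\label{sec:coh}

We begin with the construction of the manifold and of the classes $x_i$, all of which is standard. Let $T=N_\R/2\pi N$ and $T^m=(S^1)^m$. Consider the homomorphism
\[
(\C^*)^m\to\R^n\times T,\qquad z\mapsto(\eta,\theta)=\Bigl(\sum_i\log|z_i|\,\rho_i,\ \sum_i\arg(z_i)\,\lambda_i\Bigr).
\]
Let $\widetilde G$ be its kernel and let $G=\widetilde G\cap T^m$. The torus $G$ acts freely on the moment-angle complex
\[
\ZK=\bigl\{z\in\C^m: |z_i|\le1\text{ for all }i,\ \ \{i:|z_i|<1\}\in K\bigr\},
\]
and $X=X_{\Sigma,\Lambda}=\ZK/G$ is the \emph{generalized quasitoric manifold} of the pair $(\Sigma,\Lambda)$. For $I\subset[m]$, let $D_I\subset X$ be given by the equations $z_i=0$, $i\in I$, and write $D_i=D_{\{i\}}$.

The smooth structure comes from~\cite[Theorem~2.2]{PU}: the inclusion of $\ZK$ into $U_K=\{z\in\C^m:\{i:z_i=0\}\in K\}$ identifies $X$ with the smooth quotient $U_K/\widetilde G$. For a maximal simplex $I$ we have $(\C^*)^m=(\C^*)^I\times\widetilde G$, so the subspace $\{z: z_j=1\text{ for }j\notin I\}\cong\C^I$ is a chart. These charts cover $X$, and in them the $D_i$ are coordinate hyperplanes. On the torus of the chart $\C^I$, where $I=\{i_1,\dots,i_n\}$,
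\[
\bigwedge_{k=1}^n d\eta_k\wedge d\theta_k=\det(\rho_{i_1},\dots,\rho_{i_n})\det(\lambda_{i_1},\dots,\lambda_{i_n})\bigwedge_{i\in I}d\log|z_i|\wedge d\arg z_i .
\]
So the form on the left defines an orientation of $X$, equal in the chart $\C^I$ to $\s(I)$ times the complex orientation. We write $\int_X\alpha=\langle\alpha,[X]\rangle$, which is zero on classes of degree other than $2n$.

The $i$-th coordinate character of $G$ defines a line bundle $L_i=\ZK\times_G\C=U_K\times_{\widetilde G}\C$. Its section $z_i$ vanishes transversally along $D_i$ and coorients it. Put $x_i=c_1(L_i)$ and $x_I=\prod_{i\in I}x_i$. For $I\in K$, the \emph{characteristic submanifold} $D_I$ is a transversal intersection of the $D_i$. It is therefore closed and oriented, of dimension $2(n-|I|)$, and
\begin{equation}\label{eq:dual}
x_I\frown[X]=[D_I].
\end{equation}
This fixes an omniorientation of $X$. The others are obtained by changing the signs of some $\lambda_i$ or by reflecting $\Sigma$, so no generality is lost.

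\subsection{Deformation of the diagonal}
For $y\in\R^n$ and $u\in T^m$, define $z(y,u)\in\ZK$ by
\[
z_i(y,u)=\max\{1-t_i(y),\,0\}\cdot u_i,
\]
and let $[y,u]$ be its image in $X$. Restricted to $y\in P$, these are polar coordinates: they cover $\ZK$, and the point $z(y,u)$ determines $y$ and those $u_i$ for which $t_i(y)<1$. In particular, for $I\in K$ the manifold $D_I$ is the image of $\Gamma_I\times T^m$, so it is connected.

For any $y\in\R^n$, put $I(y)=\{i:t_i(y)\ge1\}\in K$. Then $[y,u]\in D_{I(y)}$.

\begin{lemma}\label{lem:v}
There is a vector $v\in\R^n$ such that $|I(y)|+|I(y+v)|\ge n$ for all $y\in\R^n$.
\end{lemma}

\begin{proof}
Let $C=\sum_i\|\rho_i\|$. Choose $v$ at distance more than $2C$ from each of the finitely many proper subspaces spanned by subsets of $\{\rho_1,\dots,\rho_m\}$. Any $y$ lies within $C$ of the span of $\{\rho_i: i\in I(y)\}$, because its other coefficients are less than $1$. Hence $v=(y+v)-y$ lies within $2C$ of the span of $\{\rho_i: i\in I(y)\cup I(y+v)\}$. This span must then be $\R^n$.
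\end{proof}

From now on, $(I,J)$ ranges over the pairs of simplices of $K$ with $|I|+|J|=n$.

\begin{lemma}\label{lem:homotopy}
The diagonal $\delta\colon X\to X\times X$ is homotopic to a map into $Y=\bigcup_{(I,J)}D_I\times D_J$.
\end{lemma}

\begin{proof}
Take $v$ from Lemma~\ref{lem:v} and let $r=\ell\,\|v\|$, where $\ell$ is a common Lipschitz constant of the $t_i$. For $y\in P$, $u\in T^m$ and $0\le s\le1$, set
\begin{equation}\label{eq:homotopy}
\delta_s[y,u]=\bigl(\,[(1+sr)y,\,u],\ \ [(1+sr)y+sv,\,u]\,\bigr).
\end{equation}
We check that this is well defined. If $u_i$ is not determined by $z(y,u)$, then $t_i(y)=1$, and so
\[
t_i\bigl((1+sr)y\bigr)\ge1,\qquad t_i\bigl((1+sr)y+sv\bigr)\ge(1+sr)-sr=1.
\]
Thus the right-hand side of~\eqref{eq:homotopy} does not depend on $u_i$. It is also unchanged when $u$ is multiplied by an element of $G$. The homotopy is continuous because $P\times T^m\times[0,1]\to X\times[0,1]$ is a continuous surjection of compact Hausdorff spaces.

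Clearly $\delta_0=\delta$. With $y'=(1+r)y$, the point $\delta_1[y,u]$ lies in $D_{I(y')}\times D_{I(y'+v)}$. By Lemma~\ref{lem:v}, there are subsets $I\subset I(y')$ and $J\subset I(y'+v)$ with $|I|+|J|=n$. Hence this point lies in $D_I\times D_J\subset Y$.
\end{proof}

\begin{theorem}\label{thm:diag}
There are integers $c_{IJ}$ such that, for every commutative ring $R$ and every $\alpha\in H^*(X;R)$,
\begin{equation}\label{eq:expand}
\alpha=\sum_{(I,J)}c_{IJ}\Bigl(\int_X\alpha\,x_I\Bigr)\,x_J .
\end{equation}
\end{theorem}

\begin{proof}
The $D_i$ are smooth and cross normally, so $X$ has a triangulation in which every $D_I$ is a subcomplex (see, for example,~\cite{Gor}). Give $Y$ the product cell structure. The pieces $D_I\times D_J$ of $Y$ are closed connected oriented manifolds of dimension $2n$, and two different pieces meet in dimension at most $2n-2$. So they share no cells of dimension $2n$ or $2n-1$, and their fundamental classes form a basis of $H_{2n}(Y;\Z)$. By Lemma~\ref{lem:homotopy}, there are integers $c_{IJ}$ with
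\[
\delta_*[X]=\sum_{(I,J)}c_{IJ}\,[D_I]\times[D_J].
\]
Let $\pi_1,\pi_2\colon X\times X\to X$ be the projections, and apply $\xi\mapsto\pi_{2*}(\pi_1^*\alpha\frown\xi)$ to both sides. Since $\pi_1\delta=\pi_2\delta=\mathrm{id}$, we get
\[
\alpha\frown[X]=\sum_{(I,J)}c_{IJ}\,\langle\alpha,[D_I]\rangle\,[D_J].
\]
By~\eqref{eq:dual} and Poincar\'e duality, this is~\eqref{eq:expand}.
\end{proof}

\begin{corollary}\label{cor:gen}
The monomials $x_J$, $J\in K$, span $H^*(X;R)$. A class $\alpha$ is zero if $\int_X\alpha\,x_I=0$ for all $I\in K$. In particular, $H^*(X;\Z)$ is a free abelian group concentrated in even degrees. \qed
\end{corollary}

\subsection{Relations between characteristic submanifolds}

\begin{proposition}\label{prop:rel}
The classes $x_i$ satisfy the following relations.
\begin{itemize}
\item[(a)] $x_I=0$ if $I\notin K$.
\item[(b)] $\int_Xx_I=\s(I)$ if $I$ is a maximal simplex of $K$.
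\item[(c)] $\sum_i\lambda_i(p)\,x_i=0$ for every $p\in M$, and hence in $H^2(X;\R)$ for every $p\in M_\R$.
\end{itemize}
\end{proposition}

\begin{proof}
The class $x_I$ is the Euler class of $\bigoplus_{i\in I}L_i$, and the section $(z_i)_{i\in I}$ of this bundle has zero set $D_I$. In case~(a) this set is empty. In case~(b) it is the origin of the chart $\C^I$, where the section has index $\s(I)$. For~(c), the character $\prod_i u_i^{\lambda_i(p)}$ of $T^m$ is trivial on $G$, so the bundle $\bigotimes_iL_i^{\lambda_i(p)}$ is trivial.
\end{proof}

\subsection{The topological BKK Theorem}
For $h\in\R^m$, write $x(h)=h_1x_1+\dots+h_mx_m\in H^2(X;\R)$.

\begin{theorem}\label{thm:BKK}
For every generalized quasitoric manifold $X=X_{\Sigma,\Lambda}$ and every $h\in\Pm_{\Sigma,\Lambda}$,
\[
\int_Xx(h)^n=n!\,\Vol(h).
\]
In particular, $\Vol$ is a homogeneous polynomial of degree $n$.
\end{theorem}

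\begin{proof}
Let $I\in K$. By~(c), we have $x(h)=\sum_j\bigl(h_j-\lambda_j(p_I)\bigr)x_j$. The terms with $j\in I$ vanish, because $p_I\in H_j$. Multiplying by $x_I$ and using~(a) gives
\[
x(h)\,x_I=\sum_{j\notin I,\ I\cup\{j\}\in K}\bigl(h_j-\lambda_j(p_I)\bigr)\,x_{I\cup\{j\}}.
\]
Starting from $x_\varnothing=1$ and applying this rule $n$ times, we obtain
\[
x(h)^n=\sum_{\text{flags}}x_{I_n}\prod_{k=1}^n\bigl(h_{i_k}-\lambda_{i_k}(p_{I_{k-1}})\bigr).
\]
By~(b), the integral of this class is the right-hand side of~\eqref{eq:flags}.
\end{proof}

The \emph{mixed volume} $\Vol(h^1,\dots,h^n)$ is the symmetric multilinear form whose restriction to the diagonal is $\Vol$. For $h\in\Z^m$, put $L_h=\bigotimes_iL_i^{h_i}$.

\begin{corollary}
Let $h^1,\dots,h^n\in\Z^m$. The common zeros of generic smooth sections of $L_{h^1},\dots,L_{h^n}$ are non-degenerate, and their signed count is $n!\,\Vol(h^1,\dots,h^n)$.
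\end{corollary}

\begin{proof}
A generic section of $\bigoplus_kL_{h^k}$ is transversal to the zero section. The signed count of its zeros is the Euler number $\int_Xx(h^1)\cdots x(h^n)$. Now polarize Theorem~\ref{thm:BKK}.
\end{proof}

\subsection{The Pukhlikov--Khovanskii type description}
Let $R$ be a subring of $\R$, for instance $\Z$ or $\R$ itself. Let $\Diff_R(\Pm_{\Sigma,\Lambda})=R[\partial_1,\dots,\partial_m]$, where $\partial_i=\partial/\partial h_i$ has degree $2$. Denote by $\Ann(\Vol)$ the ideal of operators in this ring that annihilate $\Vol$.

\begin{theorem}\label{thm:PKh}
For every generalized quasitoric manifold $X=X_{\Sigma,\Lambda}$, the map $\partial_i\mapsto x_i$ induces an isomorphism of graded rings
\[
\Diff_R(\Pm_{\Sigma,\Lambda})/\Ann(\Vol)\cong H^*(X;R).
\]
\end{theorem}

\begin{proof}
The map is onto by Corollary~\ref{cor:gen}. Theorem~\ref{thm:BKK} says that $\Vol(h)=\int_Xe^{x(h)}$, where the exponential series is finite. So for any polynomial $q$ with coefficients in $R$ we have, in multi-index notation,
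\[
q(\partial)\Vol(h)=\int_Xq(x)\,e^{x(h)}=\sum_{k\in\Z_{\ge0}^m}\frac{h^k}{k!}\int_Xq(x)\,x^k .
\]
The numbers $\int_Xq(x)\,x^k$ are the same whether computed over $R$ or over $\R$. Thus $q(\partial)$ annihilates $\Vol$ exactly when they all vanish. By Corollary~\ref{cor:gen}, this happens exactly when $q(x)=0$ in $H^*(X;R)$.
\end{proof}

\subsection{The Stanley--Reisner type description}
The proof of~\eqref{eq:main} is now complete. We finish by showing that the relations (a) and (c) generate all others. Given Corollary~\ref{cor:gen}, this is the argument of Davis and Januszkiewicz~\cite{DJ}.

Let $\Z[K]$ be the quotient of $\Z[v_1,\dots,v_m]$ by the monomials $\prod_{i\in I}v_i$ with $I\notin K$. We use the following fact, valid for any simplicial complex \cite[Theorem~4.8]{DJ}, \cite[Section~4.3]{BP}: the ring $H^*(\ZK\times_{T^m}ET^m;\Z)$ is $\Z[K]$, with $v_i$ the first Chern class of the $i$-th coordinate character.

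\begin{corollary}
The map $v_i\mapsto x_i$ induces an isomorphism
\[
\Z[K]\Big/\Bigl(\sum_i\lambda_i(p)\,v_i : p\in M\Bigr)\cong H^*(X;\Z).
\]
\end{corollary}

\begin{proof}
Since $G$ acts freely, $\ZK\times_{T^m}ET^m$ is homotopy equivalent to $X\times_TET$, a bundle over $BT$ with fibre $X$. The class $v_i$ restricts to $x_i$ on the fibre, and $p\in M=H^2(BT;\Z)$ pulls back to $\sum_i\lambda_i(p)\,v_i$. By Corollary~\ref{cor:gen}, the group $H^*(X;\Z)$ has a homogeneous basis that lifts to $\Z[K]$. By the Leray--Hirsch theorem, the lifts form a basis of $\Z[K]$ over $H^*(BT;\Z)=\operatorname{Sym}M$. Hence the kernel of the restriction to the fibre is the ideal generated by $M$.
\end{proof}

\end{document}
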